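\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PF}{\operatorname{PF}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\HS}{\mathrm{HS}}

\title[Optimal gaps between singular values]{Gaps of optimal order between
singular values of non-stationary matrix products, uniformly in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take any sequence of $d\times d$ matrices of norm at most $M$ and add
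independent centered Gaussian noise of variance $\epsilon^2$ to every entry.
We show that the ratio of the $k$th and $(k+1)$st singular values of the
product grows at an exponential rate of at least
\[
\frac{c}{d-k+(M/\epsilon-\sqrt d\,)_+^2},
\]
where $c$ is an absolute constant. For every $d$, $k$, $M$ and $\epsilon$,
the constant sequence $MI$ attains this rate up to an absolute factor. This
proves, up to that factor, the conjecture of Bednarski and Quas that the
identity has the smallest gaps. The estimate holds at finite times outside
an event of exponentially small probability.

The proof bounds a fractional moment of the ratio in terms of the
fluctuations of a cocycle on the miniflags of Bednarski, DeWitt and Quas.
It also shows that their $\epsilon^2$ bound holds for every absolutely
continuous noise, with no continuity or decay assumption.
\end{abstract}

\maketitle
\tableofcontents

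\section{Introduction}

This paper asks how far apart additive noise must push the singular values
of a long matrix product. Let $(A_n)$ be an arbitrary sequence of real
$d\times d$ matrices with $\|A_n\|\le M$, let $(E_n)$ be independent
identically distributed random matrices, and put
\[
B^n=(A_n+\epsilon E_n)\cdots(A_1+\epsilon E_1).
\]
Singular values are denoted by $s_1\ge\dots\ge s_d$. Bednarski, DeWitt and
Quas \cite[Thm.~1.1]{BDQ} proved that if the noise has a continuous density
$\phi(E)=O(\|E\|^{-d^2-1})$ and $\epsilon\le1\le M$, then each ratio
$s_k(B^n)/s_{k+1}(B^n)$ grows at an exponential rate of at least
$C_\phi\epsilon^2/M^2$. The constant depends on the dimension, and their
proof loses a factor $(2d)^{-d^2}$.

For Gaussian noise we find the order of the smallest possible rate as a
function of all four parameters. A \emph{standard Gaussian matrix} is one
with independent $N(0,1)$ entries, and $x_+=\max(x,0)$.

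\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ for which the following holds. Let
$1\le k<d$, $M\ge0$ and $\epsilon>0$, let the $E_n$ be standard Gaussian
matrices, and set
\begin{equation}\label{eq:Lambda}
\Lambda=d-k+\Big(\frac M\epsilon-\sqrt d\Big)_+^2 .
\end{equation}
\begin{enumerate}
\item For every sequence with $\|A_n\|\le M$ and every $n\ge1$,
\begin{equation}\label{eq:moment}
\E\sqrt{\frac{s_{k+1}(B^n)}{s_k(B^n)}}\le\sqrt{2d}\;e^{-cn/\Lambda}.
\end{equation}
Consequently $\E\log\big(s_k(B^n)/s_{k+1}(B^n)\big)\ge 2cn/\Lambda-\log(2d)$,
and almost surely
\[
\liminf_{n\to\infty}\frac1n\log\frac{s_k(B^n)}{s_{k+1}(B^n)}\ge\frac{2c}\Lambda .
\]
\item If $A_n=MO_n$ with each $O_n$ orthogonal, then almost surely
\[
\lim_{n\to\infty}\frac1n\log\frac{s_k(B^n)}{s_{k+1}(B^n)}\le\frac C\Lambda .
\]
\end{enumerate}
\end{thm}

Bednarski and Quas \cite{BQ} conjectured that, among sequences of norm at
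most $1$ perturbed by Gaussian noise, the identity sequence has the smallest
gaps; see also \cite{AFGQ}. Theorem~\ref{thm:main} proves this up to a
factor that depends on none of $d$, $k$ and $\epsilon$. We do not prove that
the factor can be taken to be $1$.

The formula \eqref{eq:Lambda} has a transition at $M=\epsilon\sqrt d$. For
example, take $M=1$ and $\epsilon^2=t/d$. If $t\ge1$, every sequence has
$k$th gap at least $c/(d-k)$, the same order as for the noise alone. The
smallest possible value of the last gap stays of order $1$ as long as
$1-t=O(d^{-1/2})$. For smaller $t$ it is of order $t/(d(1-t)^2)$.

The easier half of the argument applies to other kinds of noise.

\begin{thm}\label{thm:general}
Suppose that the $E_n$ have a density $\phi$. Then part (1) of
Theorem~\ref{thm:main} holds with the following values of $\Lambda$.
\begin{enumerate}
\item[(a)] With no further assumption, $\Lambda=C_\phi(1+M^2/\epsilon^2)$,
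where $C_\phi$ depends only on $\phi$.
\item[(b)] Suppose that $\phi>0$, that $\log\phi(E)+\|E\|_{\HS}^2/(2\sigma^2)$
is convex, and that $\PP(|E_1v|>K)\le\frac12$ for all unit vectors $v$. Then
one may take $\Lambda=d-k+(M/\epsilon+K)^2/\sigma^2$.
\end{enumerate}
\end{thm}

Part (a) contains \cite[Thm.~1.1]{BDQ} and needs not even a logarithmic
moment. For an instance of (b), let the entries be independent with a common
centered density $\varphi$ of finite variance such that $(\log\varphi)''$ is
bounded below. Then $K=O(\sqrt d)$, and the rate is at least
$c_\varphi\epsilon^2/(M^2+d\epsilon^2)$ with $c_\varphi$ independent of $d$.
We obtain the sharper expression \eqref{eq:Lambda} only in the Gaussian case.

\subsection{Related Results}
The qualitative theory of Lyapunov exponents of independent products goes
back to Furstenberg \cite{Fur} and, for simplicity of the spectrum, to
Guivarc'h and Raugi \cite{GR} and Gol'dsheid and Margulis \cite{GM}.
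Non-stationary forms of Furstenberg's theorem are due to Goldsheid
\cite{Gol} and to Gorodetski and Kleptsyn \cite{GK}. Atnip, Froyland,
Gonz\'alez-Tokman and Quas \cite{AFGQ} showed that all gaps have a positive
lower bound independent of the sequence $(A_n)$, and \cite{BDQ} found its
order in $\epsilon$. Exact formulas for rotation invariant models are due to
Newman \cite{New}. For orthogonal matrices with Gaussian noise, \cite{BQ}
shows that the gaps are asymptotic to $\epsilon^2$ as $\epsilon\to0$ with
$d$ fixed.

The closest result that is effective in the dimension is due to Drogin
\cite{Dro}. Using an entropy formula of Lessa \cite{Les}, he bounds the gaps
of an identically distributed product in terms of derivatives of the density
of one factor. For a constant sequence $(A_n)$ and Gaussian noise his
estimate reads, in our notation, $c/(d+M^2/\epsilon^2)$, and he notes that it
extends to sufficiently smooth densities. Theorem~\ref{thm:general}(b) is a
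non-stationary, finite-time result of this kind. The bound in
Theorem~\ref{thm:main} has the same order as his when $k\le d/2$ or
$M\ge2\epsilon\sqrt d$. In the remaining range it is larger by a factor that
can be of order $d$, and this is an improvement even for constant sequences.

Several ideas below are borrowed. Miniflags are taken from \cite{BDQ}, as is
the plan of varying the Jacobian along a miniflag while the image flag stays
fixed. Drogin \cite{Dro} phrases this as a non-concentration estimate.
Averaging operators on half-densities appear in \cite{Fur} and \cite{Gol}.
Deducing decay of a fractional moment from fluctuations of a logarithm is
Schenker's approach to random band matrices \cite{Sch}, developed further in
\cite{CS,CPSS}. Comparing a density with two opposite deformations of itself
is Pfister's device from the proof of the Mermin--Wagner theorem \cite{Pfi}.

\subsection{Outline of the Approach}
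Let $r_k$ and $r_{k+1}$ be consecutive diagonal entries in the $QR$
factorization of a random matrix, taken relative to a given flag. In
Section~\ref{sec:criterion} we show that if $\log(r_k/r_{k+1})$ cannot be
predicted to within $\theta$ from the image of the flag, then this matrix
contributes at least $c\theta^2$ to the gap. In
Subsection~\ref{subsec:one} we vary $r_k$ alone, which gives $\theta$ of order
$1/(r_k+\sqrt{d-k})$. This proves Theorem~\ref{thm:general}, and it proves
Theorem~\ref{thm:main}(1) when $\Lambda\ge cd$.

The main work is the case $\Lambda\ll d$. Near the transition, $r_k^2$ can be
of order $\sqrt{\Lambda d}$, which is much larger than $\Lambda$, and most of
the randomness of $r_k$ can be read off from the image flag. We therefore use
two consecutive factors. In the first we multiply $r_k$ by
$1+c\Lambda^{-1/2}$ and let the image flag move through an angle of order
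$(\Lambda d)^{-1/4}$ (Proposition~\ref{prop:dilation}). The noise in the
second factor is just large enough to hide a movement of this size
(Lemma~\ref{lem:hide}). The pieces are assembled in
Section~\ref{sec:conclusion}, and the matching upper bound is proved in
Appendix~\ref{app:upper}.

\section{Preliminaries}

Throughout, $m=d-k\ge1$ and $G$ is a standard Gaussian matrix. Ratios of
singular values are unchanged by scaling, so we divide by $\epsilon$ and
consider factors $A+E$ with $\|A\|\le L:=M/\epsilon$. Constants $c$, $C$ and
those in $O(\cdot)$ are absolute unless we say otherwise. We write $P_W$ for
the orthogonal projection onto $W$, and $W\ominus U=W\cap U^\perp$. The total
variation distance is $\sup_S|\mu(S)-\nu(S)|$.

\subsection{Miniflags}
Let $\PF$ be the space of partial flags
$V=(V_{k-1}\subset V_k\subset V_{k+1})$ in $\R^d$, where $\dim V_j=j$, with
its rotation invariant probability measure $dV$. As in \cite{BDQ}, a
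\emph{miniflag} is the set of all $V$ with prescribed $V_{k-1}$ and
$V_{k+1}$. It is the projective line of $V_{k+1}\ominus V_{k-1}$, and we give
it normalized arc length. The measure $dV$ is an average of these measures.

Given an invertible matrix $B$ and an orthonormal basis $q_1,\dots,q_d$, let
$r_j$ be the distance from $Bq_j$ to $\lin(Bq_1,\dots,Bq_{j-1})$. When a flag
$V$ is given, we always choose the basis so that $V_j=\lin(q_1,\dots,q_j)$.
Then $r_k$ and $r_{k+1}$ depend only on $B$ and $V$, and we define
\[
X(B,V)=\log r_k-\log r_{k+1}.
\]
The map $V_{k+1}/V_{k-1}\to BV_{k+1}/BV_{k-1}$ induced by $B$ is triangular
in orthonormal bases adapted to $V$ and $BV$, with diagonal $(r_k,r_{k+1})$.
Hence
\begin{equation}\label{eq:cocycle}
X(B_2B_1,V)=X(B_1,V)+X(B_2,B_1V),
\end{equation}
and $B$ maps each miniflag onto a miniflag, with Jacobian $e^{-X(B,V)}$ at
the point $V$.

\subsection{The cocycle and singular values}
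The next lemma plays the role of the comparison between miniflag distortion
and singular values in \cite{BDQ}, with an explicit constant.

\begin{lem}\label{lem:sv}
Let $B$ be a fixed invertible matrix and let the basis $(q_j)$ be uniformly
distributed. Then
\[
-\log\big(2\sqrt{d-j+1}\big)\le\E\log r_j-\log s_j(B)\le\log\big(2\sqrt j\big).
\]
In particular, $\int X(B,V)\,dV\le\log\big(s_k(B)/s_{k+1}(B)\big)+\log(2d)$.
\end{lem}

\begin{proof}
We may take $B=\diag(s_1,\dots,s_d)$, and obtain $(q_j)$ by orthonormalizing
independent standard Gaussian vectors $g_j$. If $\pi$ is the projection onto
the first $j$ coordinates, then $|Bx|\ge s_j|\pi x|$, so
\[
r_j=\frac{\operatorname{dist}(Bg_j,\lin_{i<j}Bg_i)}
{\operatorname{dist}(g_j,\lin_{i<j}g_i)}
\ge s_j\,\frac{\operatorname{dist}(\pi g_j,\lin_{i<j}\pi g_i)}
{\operatorname{dist}(g_j,\lin_{i<j}g_i)}.
\]
The last numerator is distributed as $|N(0,1)|$, whose logarithm has mean
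$-0.635\ldots>-\log2$. The denominator has mean square $d-j+1$. This gives
the lower bound. Replacing $B$ by $(B^{T})^{-1}$ and reversing the basis
replaces $r_j$ and $s_j$ by $1/r_{d+1-j}$ and $1/s_{d+1-j}$, which gives the
upper bound. Finally, $4\sqrt{km}\le2d$.
\end{proof}

\subsection{The image of a subspace}
Let $U$ be a subspace of dimension $j$ and put $p=d-j$. The
Blaschke--Petkantschin formula \cite[Thm.~7.2.1]{SW} states that Lebesgue
measure on linear maps $U\to\R^d$ is a constant multiple of
$|\det Y|^p\,dY\,dW$. Here $W$ is the range, $dW$ is the invariant measure on
the Grassmannian, and $dY$ is Lebesgue measure on linear maps $U\to W$.
Inserting a Gaussian density gives the following.

\begin{lem}\label{lem:image}
Let $B=A+G$. The density of $BU$ at a subspace $W$ is proportional to
\[
\exp\big(-\tfrac12\|P_{W^\perp}A|_U\|_{\HS}^2\big)\;
\E\,\big|\det\big(P_W(A+G)|_U\big)\big|^p .
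\]
Given $BU=W$, the map $Y=B|_U\colon U\to W$ has density proportional to
$|\det Y|^p\exp(-\frac12\|Y-P_WA|_U\|_{\HS}^2)$.
\end{lem}

\section{Fluctuations of the Cocycle on Miniflags}\label{sec:criterion}

\begin{definition}
Let $0<\theta\le1$. A random invertible matrix $B$ \emph{fluctuates at scale}
$\theta$ if, for every $V\in\PF$ and every Borel function $h\colon\PF\to\R$,
\[
\PP\big(|X(B,V)-h(BV)|<\theta\big)\le\tfrac34 .
\]
\end{definition}

\begin{prop}[Fluctuations cause gaps]\label{prop:criterion}
Let $B_1,\dots,B_n$ be independent random invertible matrices, at least $n'$
of which fluctuate at scale $\theta$. Then
\[
\E\sqrt{\frac{s_{k+1}(B_n\cdots B_1)}{s_k(B_n\cdots B_1)}}
\le\sqrt{2d}\;e^{-n'\theta^2/72}.
\]
\end{prop}

\begin{proof}
For a Borel function $f\colon\PF\to(0,\infty]$, let $\|f\|$ be the supremum of
$\|f\|_{L^2(\mathcal F)}$ over all miniflags $\mathcal F$. Define
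\[
T_if(V)=\E Y_V,\qquad\text{where }Y_V=e^{-X(B_i,V)/2}f(B_iV).
\]
Changing variables on a miniflag gives
\begin{equation}\label{eq:L2}
\int_{\mathcal F}\E Y_V^2\,dV=\E\int_{B_i\mathcal F}f^2\le\|f\|^2,
\end{equation}
so $\|T_if\|\le\|f\|$.

Now suppose that $B_i$ fluctuates at scale $\theta$. Fix $V$ with
$\sigma^2:=\E Y_V^2<\infty$, and put $h=2\log(f/\sigma)$ where $f$ is finite
and $h=0$ elsewhere. Almost surely
$Y_V/\sigma=\exp(-\frac12(X(B_i,V)-h(B_iV)))$. With probability at least
$\frac14$ we therefore have $|Y_V/\sigma-1|\ge1-e^{-\theta/2}\ge\theta/3$.
Hence
\[
1-\E Y_V/\sigma=\tfrac12\E(Y_V/\sigma-1)^2\ge\theta^2/72 .
\]
Together with \eqref{eq:L2}, this gives $\|T_if\|\le(1-\theta^2/72)\|f\|$.

By \eqref{eq:cocycle} and independence,
$T_1\cdots T_n1(V)=\E e^{-X(B_n\cdots B_1,V)/2}$. The integral of this
function over $\PF$ is at most its norm, hence at most $e^{-n'\theta^2/72}$.
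On the other hand, Lemma~\ref{lem:sv} and Jensen's inequality give
$\sqrt{s_{k+1}(B)/s_k(B)}\le\sqrt{2d}\int e^{-X(B,V)/2}\,dV$ for every
invertible $B$.
\end{proof}

\section{Tools for Bounding Fluctuations Below}

Fix $V\in\PF$ and let $B=A+E$. In this section we write $r=r_k$, and we let
$\omega$ be the unit vector defined by
\[
P_{(BV_{k-1})^\perp}Bq_k=r\omega .
\]

\subsection{Varying one diagonal entry}\label{subsec:one}

\begin{lem}\label{lem:one}
Suppose that $E$ has a positive density $\phi$ and that
$\log\phi(E)+\frac12\|E\|_{\HS}^2$ is convex. Then for all $A$, $V$, $h$ and
all $\theta,\rho>0$,
\[
\PP\big(|X(B,V)-h(BV)|<\theta\big)\le4\theta(\rho+\sqrt m)+\PP(|Bq_k|>\rho).
\]
In particular, if $\|A\|\le L$ and $\PP(|Ev|>K)\le\frac12$ for all unit
vectors $v$, then $B$ fluctuates at scale $\frac1{16}(L+K+\sqrt m)^{-1}$.
\end{lem}

\begin{proof}
Condition on the vectors $Bq_j$ with $j\ne k$, on $P_{BV_{k-1}}Bq_k$, and on
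$\omega$. These data determine $BV$ and $r_{k+1}$. Polar coordinates in the
$(m+1)$-dimensional space $(BV_{k-1})^\perp$ show that $r$ has conditional
density $f(r)=r^me^{-r^2/2+\psi(r)}$ with $\psi$ convex. For
$0\le t\le t_0:=\frac12\min(1,r/\sqrt m)$,
\[
f(r+t)f(r-t)\ge(1-t^2/r^2)^me^{-t^2}f(r)^2\ge\tfrac9{16}f(r)^2 ,
\]
so $f(r+t)+f(r-t)\ge f(r)$. Integrating in $t$ gives $t_0f(r)\le1$. Thus the
conditional density of $\log r$, which is $rf(r)$, is at most $2(r+\sqrt m)$.
The event in question confines $\log r$ to an interval of length $2\theta$,
and $r\le|Bq_k|$. This proves the inequality. For the last statement take
$\rho=L+K$.
\end{proof}

\subsection{Reduction to a measure on the sphere}
For the rest of this section the noise is standard Gaussian. We consider
probability measures on $S^{k-1}\times(0,\infty)$ with density proportional to
\begin{equation}\label{eq:model}
r^m\,\langle v,\omega\rangle_+^{m+1}\exp\big(-\tfrac12|a\omega-ru|^2\big),
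\end{equation}
where $u,v$ are unit vectors in $\R^k$ and $a$ is a $k\times k$ matrix.

\begin{lem}\label{lem:mixture}
The law of $(BV_k,BV_{k+1},r_{k+1},\omega,r)$ is a mixture of laws of the
following kind. The first three components are constant and, in orthonormal
coordinates on $BV_k$, the pair $(\omega,r)$ has a density of the form
\eqref{eq:model} with $\|a\|\le\|A\|$.
\end{lem}

\begin{proof}
Put $W'=BV_{k-1}$ and $W=BV_k=W'\oplus\R\omega$. The density of $W'$ is given
by Lemma~\ref{lem:image} with $p=m+1$. Given $W'$, the pair $(\omega,r)$ has
density $r^m\exp(-\frac12|r\omega-P_{W'^\perp}Aq_k|^2)$, up to a factor that
does not depend on $W'$. The invariant measure $dW'\,d\omega$ can also be
written as $dW\,d\omega$, with $\omega$ on the unit sphere of $W$. Let
$a=P_{V_k}A^T|_W$. Since $W'^\perp=W^\perp\oplus\R\omega$,
\[
\|P_{W'^\perp}A|_{V_{k-1}}\|_{\HS}^2+|r\omega-P_{W'^\perp}Aq_k|^2
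=\|P_{W^\perp}A|_{V_k}\|_{\HS}^2+|a\omega-rq_k|^2 .
\]
For any matrix $\tilde B$ we have
$|\det(P_{W'}\tilde B|_{V_{k-1}})|=|\langle v,\omega\rangle|$, where $v\in W$
is the cross product of $P_W\tilde Bq_1,\dots,P_W\tilde Bq_{k-1}$. This
vector does not depend on $\omega$. So, given $W$, the density of
$(\omega,r)$ is proportional to
\[
r^m\exp\big(-\tfrac12|a\omega-rq_k|^2\big)\,\E_v|\langle v,\omega\rangle|^{m+1}.
\]
Since $|x|^{m+1}=x_+^{m+1}+(-x)_+^{m+1}$, this is a mixture of densities
\eqref{eq:model}. Finally, $BV_{k+1}$ and $r_{k+1}$ are functions of $W$ and
$Bq_{k+1}$, and $Bq_{k+1}$ is independent of $(W,\omega,r)$.
\end{proof}

\subsection{The Dilation Argument}
The next proposition is the main step. It holds for every vector $v$, so we
need no information about the mixing measure in Lemma~\ref{lem:mixture}.

\begin{prop}\label{prop:dilation}
For each $\kappa\in(0,1)$ there is $C_\kappa\ge4$ with the following
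property. Suppose that
\[
0<\delta\le1/C_\kappa,\qquad 1\le m\le\delta^2d,\qquad
\|a\|\le(1+\delta)\sqrt d,
\]
and let $(\omega,r)$ have density \eqref{eq:model}.
\begin{enumerate}
\item We have $\PP(r^2>C_\kappa\delta d)\le\kappa$.
\item Let $0<\theta\le1/(C_\kappa\delta\sqrt d)$. Then $(\omega,r)$ can be
coupled with a pair $(\tilde\omega,\tilde r)$ in $S^{k-1}\times(0,\infty)$
so that the two laws are within $\kappa$ in total variation and, with
probability at least $1-\kappa$,
\begin{equation}\label{eq:coupling}
\log\tilde r-\log r\ge2\theta\qquad\text{and}\qquad
|\tilde\omega-\omega|\le C_\kappa\theta\sqrt\delta .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Note that $\delta^2d\ge1$. Put $L_0=(1+\delta)\sqrt d$ and $N=k+2m+2$, so that
$d\le N\le2d$. We take $\delta$ small in terms of $\kappa$ whenever needed.

\emph{Step 1: lifting to $\R^{k+1}$.} Let $y\ge\delta d$ be a number to be
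fixed in Step~2. For $z=(w,t)\in\R^k\times\R$, define
\[
Q(z)=|aw-tu|^2+y|w|^2,\qquad \ell(z)=\log\frac{Q(z)}{N|w|^2},\qquad
\beta=\exp\Big(-\frac N2(e^\ell-1-\ell)\Big).
\]
The form $Q$ is positive definite and $\beta\le1$. Let $\nu$ be the
probability measure with density proportional to
$t_+^m\langle v,w\rangle_+^{m+1}e^{-Q(z)/2}$, and let
$\hat\nu=\beta\nu/\int\beta\,d\nu$.

Use coordinates $z=\rho\cdot(\omega,r)$ with $\rho=|w|$. Then
$dz=\rho^k\,d\rho\,d\omega\,dr$, and the quantity
$\lambda=Ne^\ell=|a\omega-ru|^2+y$ does not depend on $\rho$. The density of
$\nu$ becomes proportional to
$r^m\langle v,\omega\rangle_+^{m+1}\rho^{N-1}e^{-\lambda\rho^2/2}$, and
$\beta$ is proportional to $\lambda^{N/2}e^{-\lambda/2}$. Integrating in
$\rho$ produces a factor $\lambda^{-N/2}$. It follows that under $\hat\nu$
the pair $(\omega,r)=z/|w|$ has density \eqref{eq:model}. Also, $Q(z)$ has
the law $\chi^2_N$ under both $\nu$ and $\hat\nu$.

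Write $z=z'+z''$, where $z''=(w'',0)$ lies in the subspace
$\{t=0,\ \langle v,w\rangle=0\}$ and $z'=(w',t)$ lies in its $Q$-orthogonal
complement, which is a plane. The weight $t_+^m\langle v,w\rangle_+^{m+1}$ is
a function of $z'$, homogeneous of degree $2m+1$. Under $\nu$, therefore, $z'$
and $z''$ are independent, $Q(z')$ has the law $\chi^2_{2m+3}$, and $w''$ is
a centered Gaussian vector in $v^\perp$. Its covariance $\Sigma$ is the
inverse of the compression of $a^Ta+yI$ to $v^\perp$.

\emph{Step 2: the choice of $y$.} Let $y$ be the least number in
$[\delta d,\infty)$ for which $\tr\Sigma\le1$. The $k-1$ eigenvalues of
$\Sigma$ lie between $1/(L_0^2+y)$ and $1/y$, and $L_0^2-(k-1)\le5\delta d$.
Either $\tr\Sigma=1$, or $y=\delta d$ and
$\tr\Sigma\ge(k-1)/(L_0^2+y)\ge1-6\delta$. In both cases,
\[
\tr\Sigma^2\le\frac1y\Big(\tr\Sigma-\frac{k-1}{L_0^2+y}\Big)
+\frac{\tr\Sigma}{L_0^2+y}
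\le\frac{L_0^2-(k-1)+2y}{y(L_0^2+y)}\le\frac7d\le7\delta^2 .
\]
So under $\nu$, the variable $|w''|^2$ has mean $1+O(\delta)$ and variance
$O(\delta^2)$.

\emph{Step 3: a good set.} For large $R$, let $\mathcal G_R$ be the set on
which
\begin{equation}\label{eq:good}
Q(z')\le R\delta^2d,\quad |\langle w',w''\rangle|\le R\delta,\quad
\Big|\frac{Q(z)}N-1\Big|\le R\delta,\quad |\ell(z)|\le R\delta .
\end{equation}
The first inequality implies $|w'|^2\le Q(z')/y\le R\delta$. Given such a
$z'$, the variable $\langle w',w''\rangle$ is centered Gaussian under $\nu$,
with variance at most $|w'|^2/y\le R/d$. Since $2m+3\le5\delta^2d$, the first
two inequalities hold outside a set of $\nu$-measure $3e^{-cR\delta^2d}$. By
Chebyshev's inequality, the third fails with probability at most $2/R^2$
under either $\nu$ or $\hat\nu$.

First take $R$ to be a large absolute constant. With $\nu$-probability at
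least $\frac12$, the first three inequalities hold and
$\big||w''|^2-1\big|\le R\delta$. Then $|w|^2=1+O(\delta)$, so
$\ell=O(\delta)$ and $\beta\ge e^{-C\delta^2d}$. This bounds
$\int\beta\,d\nu$ from below, and we obtain
\[
\hat\nu\le e^{C\delta^2d}\,\beta\,\nu
\]
with an absolute constant $C$. Next let $R$ be any large number with
$R\delta\le1$. Where the fourth inequality in \eqref{eq:good} fails,
$\beta\le e^{-cR^2\delta^2d}$. Hence
\[
1-\hat\nu(\mathcal G_R)\le
e^{C\delta^2d}\big(3e^{-cR\delta^2d}+e^{-cR^2\delta^2d}\big)+2/R^2 .
\]
As $\delta^2d\ge1$, we can fix $R$, depending only on $\kappa$, so that the
right side is at most $\kappa^2/4$. From now on, implied constants may depend
on $\kappa$.

On $\mathcal G_R$ we have $|w|^2=e^{-\ell}Q(z)/N=1+O(\delta)$ and
\[
t\le|aw'-tu|+L_0|w'|\le\sqrt{R\delta^2d}+L_0\sqrt{R\delta}=O(\sqrt{\delta d}).
\]
Since $r=t/|w|$, this proves (1).

\emph{Step 4: the flow.} Let $z_\tau=e^\tau z'+z''=(w_\tau,e^\tau t)$. Then
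\begin{align*}
Q(z_\tau)&=Q(z)+(e^{2\tau}-1)Q(z'),\\
|w_\tau|^2&=|w|^2+(e^{2\tau}-1)|w'|^2+2(e^\tau-1)\langle w',w''\rangle .
\end{align*}
Suppose that $z\in\mathcal G_R$ and $|\tau|\le1$. Both $Q(z_\tau)/N$ and
$|w_\tau|^2$ equal $1+O(\delta)$, and their first two derivatives in $\tau$
are $O(\delta)$. So $\ell(z_\tau)$ and its derivatives $\dot\ell,\ddot\ell$ are
$O(\delta)$, and
\[
\frac{d^2}{d\tau^2}\log\beta(z_\tau)
=-\frac N2\big((e^\ell-1)\ddot\ell+e^\ell\dot\ell^{\,2}\big)=O(\delta^2d).
\]

Let $z$ have law $\hat\nu$, with density $f$. The density of $z_{-\tau}$ is
$f_\tau(z)=e^{2\tau}f(z_\tau)$. Where $f(z)>0$, we have, up to a term that
does not depend on $\tau$,
\[
\log f_\tau(z)=(2m+3)\tau-\tfrac12e^{2\tau}Q(z')+\log\beta(z_\tau).
\]
For $z\in\mathcal G_R$ and $|\tau|\le1$, the second derivative of this
function is $O(\delta^2d)$. If $C_\kappa$ is large enough, it follows that
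\[
\int\sqrt{f_{2\theta}f_{-2\theta}}\,dz
\ge e^{-O(\theta^2\delta^2d)}\,\hat\nu(\mathcal G_R)\ge1-\kappa^2/2 .
\]
The total variation distance between two densities $g_1,g_2$ is at most
$(1-(\int\sqrt{g_1g_2})^2)^{1/2}$. So the laws of $z_{-2\theta}$ and
$z_{2\theta}$ are within $\kappa$ of each other. Applying the flow, so are
the laws of $z$ and $z_{4\theta}$.

Put $(\tilde\omega,\tilde r)=z_{4\theta}/|w_{4\theta}|$, and note that
$4\theta\le1$. On $\mathcal G_R$, for $0\le\tau\le1$,
\[
\frac d{d\tau}\log\frac{e^\tau t}{|w_\tau|}=1+O(\delta)\ge\frac12,\qquad
\Big|\frac d{d\tau}\frac{w_\tau}{|w_\tau|}\Big|
\le\frac{e^\tau|w'|}{|w_\tau|}=O(\sqrt\delta).
\]
Integrating over $[0,4\theta]$ gives \eqref{eq:coupling}.
\end{proof}

\section{Fluctuations of a product of two Gaussian factors}

In this section $\kappa=1/14$, the constant $C_\kappa$ comes from
Proposition~\ref{prop:dilation}, and we assume
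\begin{equation}\label{eq:standing}
0<\delta\le1/C_\kappa,\qquad m+1\le\delta^2d .
\end{equation}
Thus the proposition applies at both indices $k$ and $k-1$. We first show
that one factor hides a small movement of $V_{k-1}$ inside $V_k$.

\begin{lem}\label{lem:hide}
Let $B=A+G$ with $\|A\|\le(1+\delta)\sqrt d$. Suppose that $V,\tilde V\in\PF$
have the same subspaces of dimensions $k$ and $k+1$. Let
$\omega,\tilde\omega\in V_k$ be unit normals to $V_{k-1}$ and
$\tilde V_{k-1}$. Then the total variation distance between the laws of
$(BV,X(B,V))$ and $(B\tilde V,X(B,\tilde V))$ is at most
\[
4\kappa+|\omega-\tilde\omega|\sqrt{C_\kappa\delta d}.
\]
\end{lem}

\begin{proof}
Choose a plane $U\subset V_k$ containing $\omega$ and $\tilde\omega$. Let $O$
be the rotation of $U$ that takes $\omega$ to $\tilde\omega$, extended by the
identity on $U^\perp$. Then $(B\tilde V,X(B,\tilde V))=(BOV,X(BO,V))$, and
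$BO$ has the law of $AO+G$. So we must compare the laws of $(BV,X(B,V))$ for
the two means $A$ and $AO$.

Let $V_{k-2}=V_k\ominus U$ and let $\Pi$ be the projection onto
$(BV_{k-2})^\perp$. The pair $(BV,X(B,V))$ is a function of $B|_{U^\perp}$ and
$\Pi B|_U$. The law of $B|_{U^\perp}$ is the same for both means. Given
$B|_{U^\perp}$, the map $\Pi B|_U$ is a standard Gaussian matrix translated by
$\Pi A|_U$ or by $\Pi AO|_U$. On $U$, the map $O-I$ is
$|\omega-\tilde\omega|$ times a rotation. Hence the distance between the two
conditional laws is at most
\[
\tfrac12\|\Pi A(O-I)|_U\|_{\HS}
=\tfrac12|\omega-\tilde\omega|\,\|\Pi A|_U\|_{\HS}.
\]

For a unit vector $x\in U$, the number $|\Pi Bx|$ is the entry $r_{k-1}$ for
the flag $(V_{k-2},V_{k-2}\oplus\R x,V_k)$. By Lemma~\ref{lem:mixture} and
Proposition~\ref{prop:dilation}(1) at the index $k-1$, we have
$\PP(|\Pi Bx|^2>C_\kappa\delta d)\le\kappa$. Given $\Pi$, the inequality
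$|\Pi Bx|\ge|\Pi Ax|$ holds with probability at least $\frac12$, because $Gx$
is symmetric and independent of $\Pi$. So
$\PP(|\Pi Ax|^2>C_\kappa\delta d)\le2\kappa$. Applying this to an orthonormal
basis of $U$ gives $\|\Pi A|_U\|_{\HS}^2\le2C_\kappa\delta d$ outside an event
of probability $4\kappa$. The lemma follows.
\end{proof}

\begin{prop}\label{prop:two}
Assume \eqref{eq:standing}. For $i=1,2$ let $B_i=A_i+G_i$, where
$\|A_i\|\le(1+\delta)\sqrt d$ and the $G_i$ are independent standard Gaussian
matrices. Then $B_2B_1$ fluctuates at scale
$\theta=\kappa\,C_\kappa^{-3/2}/(\delta\sqrt d)$.
\end{prop}

\begin{proof}
Fix $V$ and $h$. By \eqref{eq:cocycle}, the quantity
$X(B_2B_1,V)-h(B_2B_1V)$ depends on $B_1$ only through the data in
Lemma~\ref{lem:mixture}. It is therefore enough to treat one component of the
mixture. In it, $B_1V_k$, $B_1V_{k+1}$ and $r_{k+1}$ are constant. Write
$V^\omega=(B_1V_k\ominus\R\omega,B_1V_k,B_1V_{k+1})$ and
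\begin{align*}
Z_\omega&=X(B_2,V^\omega)-h(B_2V^\omega)-\log r_{k+1},\\
F(\omega,r)&=\PP_{B_2}\big(|Z_\omega+\log r|<\theta\big).
\end{align*}
We must show that $\E F(\omega,r)\le\frac34$.

Take the coupling of Proposition~\ref{prop:dilation}(2), and fix an outcome
for which \eqref{eq:coupling} holds. The open intervals of radius $\theta$
about $-\log r$ and $-\log\tilde r$ are disjoint. By Lemma~\ref{lem:hide}, the
distance between the laws of $Z_\omega$ and $Z_{\tilde\omega}$ is at most
$4\kappa+C_\kappa^{3/2}\theta\delta\sqrt d=5\kappa$. Hence
$F(\omega,r)+F(\tilde\omega,\tilde r)\le1+5\kappa$. The other outcomes have
probability at most $\kappa$, and for them this sum is at most $2$. Since the
laws of the two pairs are within $\kappa$,
\[
2\,\E F(\omega,r)\le\kappa+\E\big[F(\omega,r)+F(\tilde\omega,\tilde r)\big]
\le1+7\kappa=\tfrac32 .\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

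In both theorems the lower bounds reduce to \eqref{eq:moment}. The bound in
expectation follows from it by Jensen's inequality. For $c'<c$, Markov's
inequality gives
\[
\PP\Big(\log\frac{s_k(B^n)}{s_{k+1}(B^n)}\le\frac{2c'n}\Lambda\Big)
\le\sqrt{2d}\;e^{-(c-c')n/\Lambda},
\]
and the almost sure bound follows from the Borel--Cantelli lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta=\sqrt{2\Lambda/d}$. Then $m+1\le\delta^2d$ and
$L\le\sqrt d+\sqrt\Lambda\le(1+\delta)\sqrt d$.

If $\delta\le1/C_{1/14}$, group the factors in consecutive pairs. By
Proposition~\ref{prop:two}, each of the $\lfloor n/2\rfloor$ pairs fluctuates
at scale $c/\sqrt\Lambda$. Proposition~\ref{prop:criterion} then gives
\eqref{eq:moment} for $n\ge2$. For $n=1$ the inequality is trivial once
$c\le\log2$.

If $\delta>1/C_{1/14}$, then $d=O(\Lambda)$, so
$L+\sqrt{2d}+\sqrt m=O(\sqrt\Lambda)$. By Lemma~\ref{lem:one} with
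$K=\sqrt{2d}$, each factor fluctuates at scale $c/\sqrt\Lambda$, and
Proposition~\ref{prop:criterion} applies again. This proves (1). Part (2) is
proved in Appendix~\ref{app:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For (b), divide each factor by $\epsilon\sigma$ and apply
Lemma~\ref{lem:one} and Proposition~\ref{prop:criterion}.

For (a), the law of $E_1$ is absolutely continuous with respect to the
standard Gaussian measure. So there is $\eta\in(0,1)$ such that
$\PP(E_1\in S)\le\frac34$ whenever $\PP(G\in S)\le\eta$. Let
$K=\sqrt{2d/\eta}$ and $\theta=\frac\eta8(L+K+\sqrt d)^{-1}$. Given $V$, $h$ and
$A$ with $\|A\|\le L$, consider
\[
S=\big\{E:|X(A+E,V)-h((A+E)V)|<\theta\big\}.
\]
Lemma~\ref{lem:one}, applied to Gaussian noise with $\rho=L+K$, gives
$\PP(G\in S)\le\frac\eta2+d/K^2=\eta$. Hence $A+E_1$ fluctuates at scale
$\theta$. Since $\theta^{-2}\le C_\phi(1+L^2)$,
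Proposition~\ref{prop:criterion} completes the proof.
\end{proof}

\appendix
\section{Upper bounds}\label{app:upper}

Here we prove Theorem~\ref{thm:main}(2). Let $B=LI+G$, and compute the $r_j$
in the standard basis. With $U_n=O_n\cdots O_1$, the matrices
$U_n^{-1}(LO_n+E_n)U_{n-1}$ are independent copies of $B$. By the theorem of
Furstenberg and Kesten, applied to exterior powers, the normalized logarithms
of the singular values of their product converge to constants, almost surely
and in mean. The law of $B$ is invariant under orthogonal conjugation, so the
law of $r_j$ is the same in every basis. Since $\log r_j$ is additive along
products, Lemma~\ref{lem:sv} identifies the $j$th limit as $\E\log r_j$. This
formula is known; see \cite{New,BQ}. It remains to show that
\[
\gamma:=\E\log r_k-\E\log r_{k+1}\le C/\Lambda .
\]
This is an immediate consequence of the following two lemmas.

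\begin{lem}\label{lem:upper1}
If $m\ge2$, then $\gamma\le2/(m-1)$. If $m=1$ and $L\le\sqrt d+1$, then
$\gamma\le C$.
\end{lem}

\begin{lem}\label{lem:upper2}
If $\Delta:=L-\sqrt d\ge1$, then $\gamma\le C/\Delta^2$.
\end{lem}

\subsection{Averaging over a miniflag}
Let $Y$ be the restriction of $P_{(BV_{k-1})^\perp}B$ to $\lin(e_k,e_{k+1})$,
where $V_{k-1}=\lin(e_1,\dots,e_{k-1})$. Put
\[
S=Y^TY,\qquad \zeta=S_{12}/S_{11},\qquad \xi=\log\big(s_1(Y)/s_2(Y)\big).
\]
Then $\log(r_k/r_{k+1})=\log S_{11}-\frac12\log\det S$. The law of $S$ is
unchanged when the plane is rotated through an angle $\vartheta$. For fixed
$Y$, the average of $\log S_{11}$ over $\vartheta$ is
$2\log\frac{s_1(Y)+s_2(Y)}2$. Also $|\zeta|=\frac12|\partial_\vartheta\log S_{11}|$,
so the average of $|\zeta|$ is $2\xi/\pi$. Therefore
$\gamma=\E[2\log\cosh(\xi/2)]$, and
\begin{equation}\label{eq:gamma}
\gamma\le\E\xi=\tfrac\pi2\E|\zeta|,\qquad
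\gamma\le\tfrac14\E\xi^2\le\E\zeta^2 .
\end{equation}

\subsection{Two moment identities}
Let $H$ consist of the first $j$ columns of $B$, and put $p=d-j$,
\[
R=(H^TH)^{-1},\qquad T=T_j=\tr R,\qquad \Pi=I-HRH^T .
\]
Each $1/R_{ii}$ has the law of $r_j^2$, which stochastically dominates
$\chi^2_{p+1}$. So $\E T=j\,\E r_j^{-2}$, and $\E T^s<\infty$ for
$0<s<(p+1)/2$. We claim that
\begin{align}
L^2\big(1-\E|\Pi e_{j+1}|^2\big)&=j-(p-1)\E T &&(p\ge2),\label{eq:ibp1}\\
(L^2-j+p-2)\E T+(p-2)\E T^2+(p-4)\E\tr R^2&=j &&(p\ge4).\label{eq:ibp2}
\end{align}

Let $J=\E H$ and $a_i=\tr(R^iH^TJ)$. We use Gaussian integration by parts,
$\E\langle H-J,Z\rangle=\E\dv Z$. Using $dR=-R(dH^TH+H^TdH)R$, one computes
\begin{gather*}
\dv(HR)=(p-1)T,\qquad \dv(\Pi J)=-pa_1,\qquad \dv(JR)=-Ta_1-a_2,\\
\dv(THR)=(p-1)T^2-2\tr R^2,\qquad \dv(HR^2)=(p-2)\tr R^2-T^2 .
\end{gather*}
These fields are smooth on almost every line parallel to a coordinate axis.
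The first two fields and their derivatives are bounded by a multiple of
$1+T$, and the others by a multiple of $1+T^2$. Integration by parts is thus
justified in the stated ranges of $p$. In the same order, it gives
\begin{gather*}
\E a_1=j-(p-1)\E T,\qquad \E\tr(J^T\Pi J)=p\,\E a_1,\qquad
L^2\E T=\E[a_1+Ta_1+a_2],\\
\E[Ta_1]=\E\big[jT-(p-1)T^2+2\tr R^2\big],\qquad
\E a_2=\E\big[T+T^2-(p-2)\tr R^2\big].
\end{gather*}
Since $\tr(J^T\Pi J)=L^2\sum_{i>j}(1-|\Pi e_i|^2)$ and the $p$ summands have
the same law, the first two identities give \eqref{eq:ibp1}. Substituting the
first, fourth and fifth into the third gives \eqref{eq:ibp2}.

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:upper1}]
Take $j=k$, let $W$ be the range of $H$, and let $b=Be_{k+1}$, which is
independent of $H$. Regard $H$ as a map onto $W$. Then $\zeta$ is the last
coordinate of $H^{-1}P_Wb$, and the $k$ coordinates of this vector have the
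same law.

Condition on $W$ and fix a unit vector $x\in W$. In an orthonormal basis of
$W$ containing $x$, the number $1/|H^{-1}x|$ is the distance from the row
$x^TH$ to the span of the other rows. By Lemma~\ref{lem:image}, given the
other rows, it has density proportional to $t^me^{-t^2/2}\cosh(t_0t)$ on
$(0,\infty)$, for some $t_0$. So it stochastically dominates $\chi_{m+1}$.
We have $\E\chi_{m+1}^{-2}=1/(m-1)$ for $m\ge2$, and $\E\chi_{m+1}^{-1}\le C$
for $m\ge1$. Hence, in these respective ranges,
\[
\E\zeta^2\le\frac{\E|P_Wb|^2}{k(m-1)},\qquad
\E|\zeta|\le\frac{C\,\E|P_Wb|}{\sqrt k}.
\]
Now $\E|P_Wb|^2=k+L^2(1-\E|\Pi e_{k+1}|^2)$. For $m\ge2$ this is at most $2k$,
by \eqref{eq:ibp1}. For $m=1$ and $L\le\sqrt d+1$ it is at most $k+L^2\le7k$.
Apply \eqref{eq:gamma}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper2} for $m\ge5$]
Let $x=1/\E r_{k+1}^{-2}$. Identity \eqref{eq:ibp2} with $j=k+1$, together
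with $\E T^2\ge(\E T)^2$, gives
\[
x\ge L^2-k+m-4+\frac{(m-3)(k+1)}x
\ge L^2-d\ge\max\big(\Delta^2,2\sqrt d\,\Delta\big).
\]
By symmetry of the columns, $\E r_j^{-2}$ is non-decreasing in $j$, so
$\E T_{k-1}\le(k-1)/x$. Identity \eqref{eq:ibp1} with $j=k-1$ (which is
trivial if $k=1$) now gives
\[
\E r_k^2=m+1+L^2\,\E|\Pi e_k|^2\le L^2-k+m+2+\frac{m(k-1)}x
\le x+6+\frac{3d}x .
\]
By Jensen's inequality,
$2\gamma\le\log(\E r_k^2/x)\le6/x+3d/x^2\le7/\Delta^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper2} for $m\le4$]
Write $\cond$ for the ratio of the extreme singular values. We begin with an
elementary estimate. Let $p\le10$ and $\alpha\ge\Delta$. Let $D$ be a random
positive diagonal $p\times p$ matrix, independent of a standard Gaussian
matrix $G'$, and let $\eta=\max_i|\log(D_{ii}/\alpha)|$. Then
\begin{equation}\label{eq:cond}
\E\eta^4=O(\Delta^{-4})\quad\text{implies}\quad
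\E\log^2\cond(D+G')=O(\Delta^{-2}).
\end{equation}
Indeed, if $\eta\le\frac14$ and $\|G'\|\le\alpha/4$, then
$\log\cond(D+G')\le C(\eta+\|G'\|/\alpha)$. The complementary event has
probability $O(\Delta^{-4})$. By Cauchy--Schwarz, it remains to bound the
fourth moment of $\log\cond(D+G')$ by a constant. Let $a=\min_iD_{ii}$. Then
$\log(s_1(D+G')/a)\le2\eta+\|G'\|$. For $t\le\frac12$, the event
$s_p(D+G')<ta$ forces $\|G'\|>a/2$. It also forces some column to lie within
$\sqrt p\,ta$ of the span of the others. Its probability given $D$ is
therefore at most $C\min(1/a,ta)\le C\sqrt t$. This proves \eqref{eq:cond}.

If $d\le10$, then $\xi\le\log\cond(B)$, and the lemma follows from
\eqref{eq:gamma} and \eqref{eq:cond} with $D=LI$ and $\alpha=L$.

Suppose that $d\ge11$. Put $p=m+1\le5$ and $b=(d-2p+1)/2\in[1,d/2]$. Let
$z_1,\dots,z_p$ be the squared cosines of the principal angles between
$V_{k-1}^\perp$ and $(BV_{k-1})^\perp$, in random order. Given $BV_{k-1}$, the
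map $P_{(BV_{k-1})^\perp}B|_{V_{k-1}^\perp}$ has the form $D+G'$ in suitable
orthonormal bases, with $D=L\diag(\sqrt{z_i})$. As $Y$ is a restriction of
this map, $\xi\le\log\cond(D+G')$. So it suffices to check the hypothesis of
\eqref{eq:cond}.

For a uniformly distributed subspace, the $z_i$ have density proportional to
$\prod_{i<l}|z_i-z_l|\prod_iz_i^{-1/2}(1-z_i)^{b-1}$ on $(0,1)^p$
\cite[Thm.~3.3.4]{Mui}. By Lemma~\ref{lem:image}, their density in our case is
proportional to
\[
\mathcal D(z)\prod_{i<l}|z_i-z_l|\prod_iz_i^{-1/2}(1-z_i)^{b-1}e^{L^2z_i/2},
\]
where, with matrices of size $k-1$,
\[
\mathcal D(z)=\E\big|\det\big(L\diag(\sqrt{z_1},\dots,\sqrt{z_p},1,\dots,1)+G\big)\big|^p .
\]
For a standard normal variable $g$, a real $t$ and $\lambda\ge1$, convexity
gives $\E|t+g|^p\le\E|\lambda t+g|^p\le\lambda^p\E|t+g|^p$. Conditioning on all
columns but the $i$th, we see that $\mathcal D$ is non-decreasing in $z_i$
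and that $z_i^{-p/2}\mathcal D$ is non-increasing in $z_i$.

Let $\nu$ be the probability measure on $(0,1)$ with density proportional to
$(1-z)^{b-1}e^{L^2z/2}$. Denote its mean by $\bar z$ and its variance by
$\sigma^2$. Under $\nu$, the variable $1-z$ is a gamma variable, of mean at
most $d/L^2$ and variance at most $2d/L^4$, conditioned to be less than $1$.
By Chebyshev's inequality the conditioning event has probability at least
$\frac12$. Hence $\bar z\ge1-d/L^2$ and $\sigma^2\le4d/L^4$, which give
\[
\sigma/\bar z\le1/\Delta,\qquad \alpha:=L\sqrt{\bar z}\ge\Delta .
\]
The density of $\nu$ is log-concave, so it is at most
$C\sigma^{-1}e^{-c|z-\bar z|/\sigma}$. Splitting the integral at
$z=\bar z/2$, we get $\|\log(z/\bar z)\|_{L^{12}(\nu)}\le C\sigma/\bar z$.

The law of $(z_i)$ has density $\Psi/\int\Psi\,d\nu^{\otimes p}$ with respect
to $\nu^{\otimes p}$, where
\[
\Psi=\frac{\mathcal D(z)}{\mathcal D(\bar z,\dots,\bar z)}
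\prod_{i<l}\frac{|z_i-z_l|}\sigma\prod_i\Big(\frac{\bar z}{z_i}\Big)^{1/2}.
\]
The first factor lies between $\prod_i\min(1,z_i/\bar z)^{p/2}$ and
$\prod_i\max(1,z_i/\bar z)^{p/2}$. The bound on the density of $\nu$ thus
yields $\int\Psi^{3/2}\,d\nu^{\otimes p}\le C$ and
$\int\log\Psi\,d\nu^{\otimes p}\ge-C$. By Jensen's inequality,
$\int\Psi\,d\nu^{\otimes p}\ge c$. Since
$\eta=\frac12\max_i|\log(z_i/\bar z)|$, H\"older's inequality gives
\[
\E\eta^4\le C\,\|\log(z/\bar z)\|_{L^{12}(\nu)}^4\le C\Delta^{-4},
\]
as required.
\end{proof}

\end{document}
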